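# The longest path in the divisor graph: an asymptotic formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(x)$ be the largest number of vertices of a simple path in the divisor graph on the integers up to $x$. We prove that $f(x)\sim cx/\log x$ for a constant $c>3.0759$. This settles two of the three parts of a conjecture of Saias. Previously the limit was not known to exist, and the best lower bound was $f(x)>0.76898\,x/\log x$ for large $x$.

## 1. Introduction

In the *divisor graph*, two distinct positive integers are adjacent when one divides the other. Let $G_x$ be its restriction to $[1,x]$. Paths and cycles are simple, and "disjoint" means vertex-disjoint.

Write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. Put $\mathcal S(x,y)=\{n\le x:P^+(n)\le y\}$. Let $f(x,y)$ be the largest number of vertices of a path in $\mathcal S(x,y)$, and let $f(x)=f(x,x)$.

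If $n=q_1\cdots q_s$ with primes $q_1\ge\dots\ge q_s$, the Schinzel–Szekeres function [10] is
$$F(n)=\max_{1\le j\le s}q_1\cdots q_{j-1}q_j^2,\qquad F(1)=1 .$$
Put $\mathcal A(x)=\{n:F(n)\le x\}$ and $\mathcal A(x,y)=\{n\in\mathcal A(x):P^+(n)\le y\}$. Their cardinalities are $A(x)$ and $A(x,y)$.

### Previous results

After work of Pollington [4], Pomerance [5] and Tenenbaum [11], Saias [7] proved that $f(x)\asymp x/\log x$. In [8, Theorem 1.1] he proved
$$f(x,y)\ge A(x/2,y).\tag{1}$$
He deduced that $\liminf f(x)\log x/x>0.306$, and obtained $0.37$ in the published version. Weingartner [12, Theorem 1] then proved
$$A(x)=\frac{a_0x}{\log x}\Big(1+O\Big(\frac1{\log x}\Big)\Big),\qquad a_0=1.53796\ldots\tag{2}$$
With (1), this gives $f(x)>0.76898\,x/\log x$ for large $x$, which is the best previous bound I know of. Saias [9] has also determined the order of magnitude of $M(x,k)$, the largest number of vertices in a union of at most $k$ disjoint paths of $G_x$.

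Conjecture F of [8] states that $f(x)\sim cx/\log x$ with $3<c<7$. Saias divides it into three questions: the convergence of $f(x)\log x/x$, the inequality $\liminf>3$, and the inequality $\limsup<7$.

### New results

We settle the first two questions. The third is not addressed here.

**Theorem 1.** *There is a constant $c$ such that, as $x\to\infty$,*
$$f(x)=\frac{x}{\log x}\left(c+O\left(\frac{(\log\log x)^2}{(\log x)^{2/3}}\right)\right).$$
*The same formula, with the same $c$, holds for the length $f^\circ(x)$ of a longest cycle of $G_x$. It also holds for $M(x,k)$, uniformly for $1\le k\le\sqrt x/(\log x)^{26}$.*

**Theorem 2.** *For all $x\ge1$ and $y\ge2$, some path in $\mathcal S(x,y)$ contains $\mathcal A(2x,y)$. Hence*
$$f(x,y)\ge A(2x,y).$$
*In particular, by (2), $c\ge2a_0>3.0759$.*

### Method

To prove Theorem 1, we cut a longest path wherever its large prime factors change. We then trim the pieces so that their ends are easy to connect. This bounds $f(x)$ by a sum of local optima, which a theorem of Weingartner evaluates. Conversely, we reassemble optimal local pieces into one cycle. Shifting the primes frees one prime $r$ at negligible cost, and all connections are made through multiples of $r$.

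Section 3 is a localized form of the upper bound method of Tenenbaum and Saias [7, 11]. Section 4 uses the classical device of doubling edges of a tree and taking an Euler circuit.

For Theorem 2 we group integers by their largest prime factor, as in [2, 8, 11]. The new points are to carry a cycle avoiding $1$ through the induction, which lets us prescribe the ends of each block, and to alternate large and small primes.

## 2. Preliminaries

The *prefixes* of $n=q_1\cdots q_s$, where $q_1\ge\dots\ge q_s$, are the numbers $q_1\cdots q_j$ for $0\le j\le s$. Let $\rho_z(n)$ be the prefix formed by all prime factors exceeding $z$. The following facts are immediate from the definition and are used freely:

- $n\le F(n)\le nP^+(n)$.
- If $d\mid n$, then $F(d)\le F(n)$.
- If $P^+(m)\le P^-(a)$, then $F(am)=\max(F(a),aF(m))$.

Our main analytic input is the following result.

**Theorem W** (Weingartner [12, Theorem 10]). *For $v,z\ge1$ there are numbers*
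$$a_{v,z}\asymp\log(1+v/z)\prod_{p\le z}(1-1/p)$$
*such that, uniformly for $u\ge\max(2,v,z)$, the number of $n\le u$ with $F(n)\le uv$ and $P^-(n)>z$ equals*
$$1+\#\{p:z<p\le\sqrt{uv}\}+\frac{a_{v,z}\,u}{\log uv}\left(1+O\left(\frac1{\log uv}+\frac{\log^2(2vz)}{\log^2(uv)}\right)\right).$$

It follows that, for $x\ge2$ and $v,z\ge1$,
$$\#\{1<n\le x/v:\ n\in\mathcal A(x),\ P^-(n)>z\}\ll\frac{x\log2v}{v\log x\,\log2z}.\tag{3}$$
Indeed, the set is empty unless $u=x/v\ge\max(2,z)$. If $v\ge x^{1/3}$, use the standard sieve bound $O(u/\log2z)$. Otherwise apply Theorem W, whose first two terms contribute an acceptable $O(\sqrt x)$.

We also use Rankin's bound. For $y\ge10$ and $Z\ge1$,
$$\#\{n\le x:n/\rho_y(n)>Z\}\le xZ^{-1/\log y}\sum_{P^+(m)\le y}m^{-1+1/\log y}\ll xZ^{-1/\log y}\log y.\tag{4}$$

## 3. The large prime factors of the vertices of a path

**Proposition 3.** *We have $M(x,k)\ll x/\log 2x+k\sqrt x$. Moreover, let $16\le z\le x$ and $1\le t\le\sqrt z$. In any union of at most $k$ disjoint paths of $G_x$, the number of vertices $n$ with $\rho_z(n)\notin\mathcal A(x/t)$ is*
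$$\ll k\sqrt{tx}+\frac{x}{\log x}\cdot\frac{\log(t\log z)}{\log z}.$$

*Proof.* For $0\le\theta\le1$, consider the statement
$$M(Y,j)\ll Y(\log2Y)^{-\theta}+j\sqrt Y\qquad(Y\ge1,\ j\ge0).\tag{$B_\theta$}$$
Assume $(B_\theta)$. Let $x\ge16$, $1\le z\le x$ and $1\le t\le\sqrt z$, and let $E$ be the number of vertices in question. We claim that
$$E\ll k\sqrt{tx}+\frac{x\log(t\log x)}{(\log x)^{1+\theta}}+\frac{x}{\log x}\sum_{Q}\frac{\log(t\log 8Q)}{(\log8Q)^{1+\theta}},\tag{5}$$
where $Q$ runs over the numbers $2^iz\le x$ with $i\ge0$.

*Classes.* For a vertex $n$ counted by $E$, let $b$ be its shortest prefix outside $\mathcal A(x/t)$. Write $b=ap$ with $p=P^-(b)$. Then $p>z$, $a\in\mathcal A(x/t)$ and $bp>x/t$. So $Y_b:=x/b$ satisfies $Y_b<tp$ and $Y_b\le x/p$, whence $Y_b<\sqrt{tx}$.

Let $C_b$ be the set of integers up to $x$ having $b$ as a prefix. These classes are disjoint, and $|C_b|\le Y_b$. Paths lying entirely in one class contribute at most $k\sqrt{tx}$ to $E$. Delete them, and let $k_b$ be the number of maximal subpaths of the remaining paths that lie in $C_b$. The class $C_b$ now contributes at most $M(Y_b,k_b)\le k_bY_b$.

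*Exits.* Each of these subpaths is incident with a path edge $\{n,n'\}$, where $n\in C_b$ and $n'\notin C_b$. Let $d=\min(n,n')$. The quotient $\max(n,n')/d$ has a prime factor at least $p$, since otherwise $b$ would be a prefix of $n'$. Thus $d\le x/p$. Since $d\mid n$, we have $\rho_p(d)\mid a$. Therefore
$$F(d)\le\max(F(a),dp)\le x.$$

Fix $Q$, put $\ell=\log8Q$, and consider the classes with $Q<p\le2Q$. A vertex lies on at most two path edges, and an edge serves at most two subpaths. So (3) gives
$$\sum_bk_b\le4\,\#\{d\in\mathcal A(x):d\le x/Q\}\ll\frac{x\ell}{Q\log x}.\tag{6}$$

*Small classes.* Put $Y_0=\max(\sqrt Q,Q/\ell^3)$, so that $Y_0\ll Q/\ell^3$. By (6), the classes with $Y_b\le Y_0$ contribute $O(x/(\ell^2\log x))$.

*Large classes.* If $Y_b>Y_0$, then $(B_\theta)$ bounds the contribution of $C_b$ by
$$O\big(Y_b\ell^{-\theta}+k_b\sqrt{tQ}\big).$$
Since $t\le\sqrt Q$, (6) shows that the second terms sum to $O(x/(\ell^2\log x))$. It remains to sum the first terms.

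Suppose first that $a>1$. Cover $(Y_0,2tQ]$ by $O(\log(t\ell))$ intervals $(Y,2Y]$. If $Y_b\in(Y,2Y]$, then $a\le x/(QY)$, $a\in\mathcal A(x)$ and $P^-(a)>Q$. By (3) there are $O(x/(QY\log x))$ choices for $a$, and there are $O(Q/\ell)$ choices for $p$. Each interval therefore contributes $O(x/(\ell^{1+\theta}\log x))$, as (5) allows.

If $a=1$, then $Y_0<x/p<tp$. This forces
$$x^{1/4}\le\sqrt{x/t}<p\ll\sqrt x(\log x)^{3/2},$$
and so $\ell\asymp\log x$. By Mertens' theorem, the sum of $1/p$ over this range is $O(\log(t\log x)/\log x)$. Summed over all $Q$, these classes give the second term of (5). This proves (5).

*Iteration.* For $t=z=1$, every vertex not counted by $E$ lies in $\mathcal A(x)$, and $A(x)\ll x/\log x$. The statement $(B_0)$ is trivial, so (5) gives
$$M(x,k)\ll x(\log\log x)^2/\log x+k\sqrt x .$$
This implies $(B_{1/2})$. With $\theta=1/2$ the sum in (5) is bounded, so $(B_1)$ holds. This is the first assertion. The second is (5) with $\theta=1$. ∎

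## 4. Linking paths into a cycle

Call a family of disjoint paths, each with at least two vertices, **$w$-anchored** if:

1. every end $e$ of a path satisfies $e\le w$;
2. one can assign to each end $e$ a divisor $\alpha(e)\in\mathcal A(w)$, its *anchor*, so that all the anchors are distinct.

Anchors are allowed to lie on the paths.

**Lemma 4.** *Let $r$ be an odd prime. A nonempty $w$-anchored family with no vertex divisible by $r$ is contained in a cycle whose other vertices are at most $r^8w$.*

*Proof.* Let $V=\{n\in\mathcal A(w):r\nmid n\}$. This set contains all the anchors.

*A tree on $V$.* For $n\in V\setminus\{1\}$, write $n=ap$ with $p=P^-(n)$. If $p=2$, put $n^*=a$. Otherwise put $n^*=ap'$, where $p'$ is the largest prime below $p$ other than $r$. Then $n^*\in V$ and $n^*<n$. So the pairs $\{n,n^*\}$ form an abstract tree on $V$, rooted at $1$.

In each of the two cases $n^*$ determines $n$, so the tree has maximum degree at most $3$. The number $\lambda=\operatorname{lcm}(n,n^*)$ equals $n$ or $np'$. Hence $\lambda\le np\le F(n)\le w$. A given $\lambda$ comes from at most two tree edges, because $n=\lambda$ or $n=\lambda/P^-(\lambda)$.

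*An Euler circuit.* Form a multigraph on $V$ as follows. For each path of the family, join its two anchors by an edge. Then take the elements $n>1$ of $V$ in decreasing order, and add one or two copies of $\{n,n^*\}$ so as to make the degree of $n$ even. The degree of $1$ is then even too. The multigraph is connected, and its degrees are at most $7$, hence at most $6$. So it has an Euler circuit, which visits each element of $V$ at most three times.

Where the circuit uses the edge belonging to a path with ends $e,e'$, insert that path:
$$\alpha(e),\ e,\dots,e',\ \alpha(e').$$
We obtain a cyclic sequence consisting of path vertices and visits to $V$. Call a step of this sequence a *link* if it is a tree step or a step between an end and its anchor. The two terms of a link have least common multiple $\lambda\le w$, with $r\nmid\lambda$. Each value $\lambda$ belongs to at most five links: four tree steps, and one step at the end $e=\lambda$.

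*Separating the terms.* Replace the visits to each $n\in V$ by distinct numbers among $nr,nr^2,nr^3$. Leave the path vertices unchanged. In the middle of each link insert $\lambda r^j$ with $4\le j\le8$, using different $j$ for links with the same $\lambda$.

Each inserted number is a multiple of both its neighbours. All terms are distinct, as one sees by comparing their $r$-adic valuations and their parts prime to $r$. This is the required cycle. ∎

## 5. Proof of Theorem 1

Let $N$ be large and put $L=\log N$. Choose a prime $r\in[L^6,2L^6]$, and put
$$t=2r^8,\qquad T=\exp(L^{2/3}),\qquad z=T^{1/4},\qquad X_0=T^{6\log L},\qquad\varepsilon(N)=\frac{(\log L)^2}{L^{2/3}}.$$
These parameters stay fixed while $x$ varies in $[N/2,N^2]$. Implied constants are absolute.

Let $h(X)$ be the largest number of vertices of an $(X/t)$-anchored family in $\mathcal S(X,T)$. The function $h$ is nondecreasing, satisfies $h(X)\le X$, and vanishes for $X<t$. Since $t$ is an integer, $h(X)=h(\lfloor X\rfloor)$. Define
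$$H(x)=\sum_{\substack{a\in\mathcal A(x/t)\\P^-(a)>T}}h\big(\min(x/a,X_0)\big).$$

**Lemma 5.** *There is a number $\kappa_N\ge0$ such that, for $N/2\le x\le N^2$,*
$$H(x)=\kappa_N\frac{x}{\log x}\big(1+O(\varepsilon(N))\big)+O(x^{2/3}).$$

*Proof.* Put $\delta_m=h(m)-h(m-1)\ge0$. Then
$$H(x)=\sum_{t\le m\le X_0}\delta_m\,\#\{a\le x/m:F(a)\le x/t,\ P^-(a)>T\}.$$
Apply Theorem W with $u=x/m$, $v=m/t$, and $T$ in place of its parameter $z$. Its hypothesis holds because $X_0=N^{o(1)}$. We have
$$\log uv=\log x+O(\log L),\qquad\log(2vT)\ll L^{2/3}\log L.$$
So the count equals
$$\frac{a_{m/t,T}}m\cdot\frac{x}{\log x}\big(1+O(\varepsilon(N))\big)+O(\sqrt x).$$
The weights $\delta_m$ are nonnegative and have sum at most $X_0$. The lemma follows with $\kappa_N=\sum_m\delta_ma_{m/t,T}/m$. ∎

**Lemma 6.** *For $N/2\le x\le N^2$, we have $f^\circ((1+4/L)x)\ge H(x)$.*

*Proof.* We may assume that $H(x)>0$. For each $a$ in the definition of $H(x)$, take a family attaining $h(\min(x/a,X_0))$. Multiply its vertices and anchors by $a$. Every resulting number $n$ has $\rho_T(n)=a$, so different values of $a$ cause no collisions. A new anchor satisfies
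$$F(a\alpha)=\max(F(a),aF(\alpha))\le x/t .$$
We obtain an $(x/t)$-anchored family in $G_x$ with $H(x)$ vertices.

Let $\sigma$ be the completely multiplicative function that fixes the primes below $r$ and sends each prime $p\ge r$ to the next prime. It is injective, it preserves divisibility and the order of prime factors, and none of its values is divisible by $r$.

By Ingham's theorem [3], the prime following a large prime $p$ is at most $p+p^{2/3}$. Hence $\sigma(p)\le(1+L^{-2})p$ for all primes $p$. An integer $n\le N^2$ has at most $3L-1$ prime factors, counted with multiplicity. Therefore
$$\sigma(n)\le(1+4/L)n,\qquad F(\sigma(n))\le(1+4/L)F(n).$$
So the image of our family under $\sigma$ lies in $G_{(1+4/L)x}$, is $(2x/t)$-anchored, and avoids the multiples of $r$. Now apply Lemma 4, noting that $r^8\cdot2x/t=x$. ∎

**Lemma 7.** *For $N\le x\le N^2$ and $k\le\sqrt x/(\log x)^{26}$, we have*
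$$M(x,k)\le H(x)+O(\varepsilon(N)x/L).$$

*Proof.* Take a union of at most $k$ disjoint paths in $G_x$.

*Cutting.* Delete every edge along which $\rho_T$ changes. The smaller vertex of such an edge is at most $x/T$. We are left with $K\le k+2x/T\ll x/T$ paths, called *pieces*, on each of which $\rho_T$ is constant.

*Trimming.* Call $n$ *good* if $\rho_z(n)\in\mathcal A(x/t)$. Divisors of good integers are good. Call $n$ *eligible* if it is good and $n\le x/t$.

For eligible $n$, let $\alpha(n)$ be its longest prefix in $\mathcal A(x/t)$. Then $\rho_z(n)\mid\alpha(n)$. If $\alpha(n)\ne n$, the next prime factor $p$ of $n$ satisfies $p\le z$ and $\alpha(n)p^2>x/t\ge n$. Thus $n/\alpha(n)<z^2$ in all cases. So $\alpha$ takes any given value at most $z^2$ times.

Process the pieces one at a time, maintaining a set $U$ that is initially empty. A vertex $n$ is *available* if it is eligible and $\alpha(n)$ is not currently in $U$. For each piece:

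1. Take its first available vertex $e$, if there is one, and add $\alpha(e)$ to $U$.
2. Then take its last available vertex $e'$, if there is one, and add $\alpha(e')$ to $U$.
3. If both exist, then $e'$ comes after $e$, and we keep the subpath from $e$ to $e'$. Discard every vertex of the piece that is not kept.

The kept paths form an $(x/t)$-anchored family. The discarded vertices form at most $2K$ subpaths, called *scraps*. At the end $|U|\le2K$, and every discarded eligible vertex $n$ has $\alpha(n)\in U$. So at most $2Kz^2$ eligible vertices are discarded.

*The other discarded vertices.* Since $t\ll L^{48}$, Proposition 3 shows that the number of vertices that are not good is
$$\ll\frac{x}{L^2}+\frac{x\log L}{L^{5/3}}\ll\frac{\varepsilon(N)x}{L}.$$
By (4), only $O(x/L^2)$ integers $n\le x$ have $n/\rho_t(n)>z$.

It remains to count the discarded good vertices $n>x/t$ with $n/\rho_t(n)\le z$. Given such an $n$, let $R$ be the maximal run of consecutive vertices exceeding $x/t$ that contains $n$ in its scrap. Adjacent vertices of $R$ have quotient less than $t$, so $\rho_t$ is constant on $R$. Its value is at least $n/z>x/(tz)$, and hence $|R|\le tz$. All vertices of $R$ are good, because $t\le z$.

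Either $R$ is a whole scrap, or it is adjacent in its scrap to a vertex $d\le x/t$. In the second case $d$ divides a vertex of $R$, so $d$ is a discarded eligible vertex. There are therefore at most $2K+4Kz^2$ such runs. Together with the discarded eligible vertices, they account for
$$\ll Ktz^3\ll xtT^{-1/4}\ll x/L^2$$
vertices.

*The kept vertices.* Consider the kept paths on which $\rho_T$ has a given value $a$. Since $T\ge z$, the number $a$ is a prefix of each of their anchors. Thus $a\in\mathcal A(x/t)$ and $aF(\alpha(e)/a)\le x/t$. Dividing by $a$ gives an $(x/(at))$-anchored family in $\mathcal S(x/a,T)$, which has at most $h(x/a)$ vertices. So the values of $a$ with $x/a\le X_0$ contribute at most $H(x)$ in total.

Finally, if $x/\rho_T(n)>X_0$, then $n\le x/\sqrt{X_0}$ or $n/\rho_T(n)>\sqrt{X_0}$. By (4), the number of such $n\le x$ is
$$\ll x/\sqrt{X_0}+xL^{-3}\log T\ll x/L^2.\qquad∎$$

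*Completion of the proof.* For $N\le x\le N^2$ and $1\le k\le\sqrt x/(\log x)^{26}$, Lemmas 6 and 7 give
$$H\Big(\frac{x}{1+4/L}\Big)\le f^\circ(x)\le f(x)\le M(x,k)\le H(x)+O\Big(\frac{\varepsilon(N)x}L\Big).$$
Proposition 3 gives $f(x)\ll x/\log x$, so Lemma 5 implies $\kappa_N\ll1$. By Lemma 5 again, each of $f^\circ(x)$, $f(x)$ and $M(x,k)$ equals
$$\big(\kappa_N+O(\varepsilon(N))\big)\frac{x}{\log x}\qquad(N\le x\le N^2).\tag{7}$$

Put $\phi(x)=f(x)\log x/x$. Then $\phi(x)-\phi(N)\ll\varepsilon(N)$ for $N\le x\le N^2$. Since
$$\sum_{j\ge0}\varepsilon\big(N^{2^j}\big)\ll\varepsilon(N),$$
the same bound holds for all $x\ge N$. Hence $\phi$ has a limit $c$, and $\phi(N)=c+O(\varepsilon(N))$. Taking $x=N$ in (7) gives the statements about $f^\circ$ and $M$. ∎

## 6. Proof of Theorem 2

Let $p_1<p_2<\cdots$ be the primes.

### 6.1. An inequality for primes

**Lemma 8.** *If $4\le i<j$ and $k=i+j+1$, then $4p_ip_j\le p_k^2$.*

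*Proof.* Put $\mu(s)=\log s+\log\log s-\frac12$, $g(s)=s\mu(s)$, and $D=\log k+\log\log k-1$. Rosser and Schoenfeld [6, Theorem 3] proved that $p_n<g(n)$ for $n\ge20$. Dusart [1] proved that $p_k\ge kD$ for $k\ge2$.

The integer parts of $g(5),\dots,g(20)$ are
$$7,\ 11,\ 14,\ 18,\ 22,\ 26,\ 30,\ 34,\ 39,\ 43,\ 48,\ 52,\ 57,\ 62,\ 66,\ 71.$$
So $p_n\le g(n+1)$ for all $n\ge4$. As $\log g$ is concave on $[5,\infty)$, we get $p_ip_j\le g(m)^2$ with $m=(k+1)/2$. It suffices to prove $(k+1)\mu(m)\le kD$.

Since $k\ge10$, we have $\log(k/m)>0.59$, $k\ge4\log k$ and $k\ge1.8\log^2k$. Hence
$$k(D-\mu(m))=k\Big(\log\frac km-\frac12+\log\frac{\log k}{\log m}\Big)\ge0.09k+\frac{0.59k}{\log k}\ge1.4\log k .$$
On the other hand, $\mu(m)\le(1+1/e)\log k<1.4\log k$. ∎

### 6.2. Full paths and rims

Write $\mathcal T(x,y)=\mathcal A(2x,y)$. For $x\ge1$ this is a subset of $\mathcal S(x,y)$, because $F(n)\ge2n$ for $n>1$. Sorting by the largest prime factor gives
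$$\mathcal T(x,y)=\{2^j\le x:j\ge0\}\ \sqcup\bigsqcup_{3\le p\le\min(y,\sqrt{2x})}p\,\mathcal T(x/p,p).\tag{8}$$

A *full path* for $(x,y)$ is a path in $\mathcal S(x,y)$ containing $\mathcal T(x,y)$. It has *type* $\langle u,v\rangle$ if its first vertex is a multiple of $u$ and its last vertex is a multiple of $v$. It has type $[1,v]$ if its first vertex is exactly $1$ and its last is exactly $v$.

A *rim* for $(x,y)$ is a cycle in $\mathcal S(x,y)\setminus\{1\}$ containing $\mathcal T(x,y)\setminus\{1\}$.

**Lemma 9.** *Suppose that $(x,y)$ has a rim. Let $u,v\in\mathcal S(x,y)$, with $u$ even and $v\notin\{2,u\}$. Then there is a full path from $u$ to $v$.*

*Proof.* List the rim cyclically as $n_0,\dots,n_s$, with $n_0=u$ if $u$ is on the rim and $n_0=2$ otherwise. If $v=n_j$, then $j\ge1$, and we take
$$n_0,\dots,n_{j-1},\,1,\,n_s,n_{s-1},\dots,n_j.$$
If $v$ is not on the rim, take $n_0,\dots,n_s,1$, followed by $v$ when $v\ne1$. In both cases, put $u$ in front if it is not on the rim. ∎

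For $y\ge3$, call $(x,y)$ *exceptional* if $x<18$, or if $24.5\le x<28$ and $y\ge7$.

**Proposition 10.** *If $y\ge3$ and $(x,y)$ is not exceptional, then $(x,y)$ has a rim.*

### 6.3. Small cases

For $x<36$, the set $\mathcal T(x,y)$ consists of those integers in the following list that have no prime factor above $y$:

- $1,2,4,6,8,12,16,18,20,24,28,30,32$, each when it is at most $x$;
- $3$ if $x\ge4.5$; $5$ and $10$ if $x\ge12.5$; $9$ if $x\ge13.5$;
- $15$ if $x\ge22.5$; $7$ and $14$ if $x\ge24.5$; $21$ if $x\ge31.5$.

In the tables, an entry in parentheses is omitted when it is not in $\mathcal S(x,y)$. The first table proves Proposition 10 for $x<36$.

| Range, with $18\le x<36$ | Rim |
|---|---|
| $3\le y<5$ | 2, 6, 18, 9, 3, 12, (24), 4, 8, 16, (32) |
| $5\le y<7$; or $y\ge7$ and $x<24.5$ | 2, (20), 10, 5, (30), 15, 3, 9, 18, 6, 12, (24), 4, 8, 16, (32) |
| $y\ge7$, $28\le x<30$ | 2, 14, 7, 28, 4, 20, 10, 5, 15, 3, 9, 18, 6, 12, 24, 8, 16 |
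| $y\ge7$, $30\le x<36$ | 2, 14, 28, 7, 21, 3, 9, 18, 6, 30, 15, 5, 10, 20, 4, 12, 24, 8, 16, (32) |

The second table gives full paths for exceptional pairs. A path may be read in either direction, and $y\ge3$ throughout.

| Row | Range | Full path | Types |
|---|---|---|---|
| a | $3\le x<6$ | (4), 2, 1, 3 | ⟨2,3⟩ |
| b | $6\le x<12$ | 6, 3, 1, 2, (8), 4 | ⟨2,3⟩, ⟨6,4⟩ |
| c | $12\le x<18$ | 12, 6, 3, 9, 1, (5), (10), 2, 4, (16), 8 | ⟨2,3⟩, ⟨2,4⟩, ⟨6,4⟩, ⟨4,8⟩ |
| d | $12\le x<18$, $y=3$ | 1, 9, 3, 6, 12, 4, 8, (16), 2 | [1,2] |
| e | as in d | 1, 9, 3, 6, 12, 2, 8, (16), 4 | [1,4] |
| f | $16\le x<18$, $y\ge5$ | 8, 4, 12, 6, 3, 9, 1, 5, 10, 2, 16 | ⟨8,16⟩ |
| g | as in f | 16, 8, 4, 12, 6, 3, 9, 1, 2, 10, 5 | ⟨8,5⟩ |
| h | $24.5\le x<28$, $y\ge7$ | 24, 12, 6, 18, 9, 3, 15, 5, 10, 2, 14, 7, 1, 16, 8, 4, 20 | ⟨2,3⟩, ⟨6,4⟩, ⟨4,8⟩, ⟨8,5⟩ |
| i | as in h | 20, 10, 5, 15, 3, 9, 18, 6, 12, 24, 8, 4, 2, 14, 7, 1, 16 | ⟨10,16⟩ |
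| j | as in h | 20, 10, 5, 15, 3, 9, 18, 6, 12, 24, 8, 4, 16, 1, 2, 14, 7 | ⟨10,7⟩ |

### 6.4. Proof of Proposition 10

We use induction on $\lfloor x\rfloor$. Let $x\ge36$ and $y\ge3$. Let $k\ge2$ be the number of primes up to $\min(y,\sqrt{2x})$.

Write $p\langle u,v\rangle$ or $p[1,v]$ for $p$ times a full path for $(x/p,p)$ of the indicated type. We call this a *block*, and we check below that the required blocks exist. Consider the following cyclic sequence, in which the final dots run through the remaining powers of $2$ up to $x$:
$$\begin{array}{ll}
k=2:&2,\ 3\langle2,4\rangle,\ 4,\ 8,\dots\\
k=3:&2,\ 5\langle2,3\rangle,\ 3[1,4],\ 4,\ 8,\dots\\
k=4:&2,\ 7\langle2,3\rangle,\ 3[1,2],\ 5\langle6,4\rangle,\ 4,\ 8,\dots\\
k=5:&2,\ 11\langle2,3\rangle,\ 3[1,2],\ 7\langle6,4\rangle,\ 4,\ 5\langle4,8\rangle,\ 8,\ 16,\dots\\
k\ge6:&2,\ p_k\langle2,3\rangle,\ 3[1,2],\ p_{k-1}\langle6,4\rangle,\ 4,\ p_{k-2}\langle4,8\rangle,\ 8,\ \mathcal Z,\ 16,\ 32,\dots
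\end{array}$$
Here $\mathcal Z$ has one block for each of $p_3,\dots,p_{k-3}$. These primes are taken alternately from the top and the bottom, in the order $p_{k-3},p_3,p_{k-4},p_4,\dots$, and the blocks are
$$p_{k-3}\langle8,5\rangle,\ 5[1,2],\ p_{k-4}\langle10,7\rangle,\ \dots,\ p_i[1,2],\ p_{k-1-i}\langle2p_i,p_{i+1}\rangle,\ \dots$$
We stop when every prime has been used once. In the last block of $\mathcal Z$, we replace the second parameter by $16$.

A block $p[1,v]$ runs from exactly $p$ to exactly $vp$, so every junction is an edge. The vertices of the block of $p$ have largest prime factor $p$, so no vertex is repeated. By (8), the sequence is a rim.

*Existence of the blocks.* For the block of $p$, put $Y=x/p$. Since $x\ge p_k^2/2$,
$$Y\ge\frac{p_k^2}{2p}\ge2(p_k-p).$$
Three consecutive primes, all at least $5$, span at least $6$. So for $p=p_{k-d}\ge5$,
$$Y\ge12,\ 16,\ 24,\ 28\quad\text{when } d=2,\ d=3,\ d=4,\ d\ge5\text{ respectively}.\tag{9}$$

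Suppose first that $(Y,p)$ is not exceptional. It has a rim by induction. By Lemma 9, read backwards for type $[1,v]$, it suffices to check that the parameters of the block lie in $\mathcal S(Y,p)$. By construction, their prime factors are at most $p$. Since $Y\ge18$, their size needs checking only for $p=p_{k-1-i}$ with $4\le i<k-1-i$. In that case Bertrand's postulate and Lemma 8 give
$$p_{i+1}<2p_i\le\frac{p_k^2}{2p}\le Y.$$

Now suppose that $(Y,p)$ is exceptional. The second table supplies the block as follows.

- For $p=3$, we have $Y\ge12$. Use rows c, d, e.
- For $p_k\langle2,3\rangle$, we have $Y\ge\max(36/p_k,\,p_k/2)>4$. Use rows a, b, c, h.
- For $p_{k-1}\langle6,4\rangle$, we have $Y\ge36/5$ if $k=4$, $Y\ge121/14$ if $k=5$, and $Y>p_k/2>6$ if $k\ge6$. Use rows b, c, h.
- For $p_{k-2}\langle4,8\rangle$, we have $Y\ge12$ by (9). Use rows c, h.
- For $p_{k-3}\langle8,5\rangle$, we have $Y\ge16$. Use rows g, h. The variant $\langle8,16\rangle$ occurs only for $k=6$ and $p=5$, where row f applies.
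- For $p_{k-4}\langle10,7\rangle$ and $p_{k-4}\langle10,16\rangle$, we have $Y\ge24$. Use rows j and i.

No other block can be exceptional. Indeed, a block $5[1,v]$ has $d\ge4$, so $Y\ge24$ with $p<7$. Every remaining block has $d\ge5$, so $Y\ge28$. This proves Proposition 10. ∎

### 6.5. Conclusion

If $x<3$ or $y<3$, the powers of $2$ up to $x$, starting from $1$, form a full path. For the other exceptional pairs, rows a, b, c and h give a full path. In every remaining case there is a rim, and we open it and append $1$. This proves Theorem 2. ∎
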